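\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand\phi\varphi
\newcommand\R{\mathbb{R}}
\newcommand\Ts{(T$^{\ast}$)}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Mp{Mp}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\diag{diag}

\theoremstyle{definition}
\newtheorem{thmA}{Theorem}
\renewcommand\thethmA{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\numberwithin{equation}{section}

\title[The weak$^*$ closure of the Fourier algebra]{The weak$^*$ closure of the Fourier algebra of a connected Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haagerup, Knudby and de Laat determined the connected Lie groups with the Approximation Property (AP), that is, those for which the constant function $1$ lies in the weak$^*$ closure $J(G)$ of the Fourier algebra in the space of completely bounded Fourier multipliers. We strengthen their theorem in three ways. First, every connected Lie group has a canonical closed normal subgroup with property \Ts{} whose quotient has the AP. This classifies the connected Lie groups with property \Ts. Second, we determine when the approximation of $1$ can be bounded, and with which bound. This completes the classification of weakly amenable connected Lie groups. Third, on the metaplectic group $\Mp(n,\R)$, no non-zero coefficient of a unitary representation of rank at most $n-2$ lies in $J(G)$, whereas all coefficients of the $(n-1)$-th tensor power of the Weil representation do. In particular, $J(G)$ can miss positive definite functions that vanish at infinity.
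\end{abstract}

\maketitle

\section{Introduction}

This article is about the multipliers of a connected Lie group that can be approximated by compactly supported ones. For a locally compact group $G$, let $J(G)$ be the weak$^*$ closure of the Fourier algebra $A(G)$ in the space $M_0A(G)$ of completely bounded Fourier multipliers (see Section \ref{sec:prelim}). The Approximation Property (AP) of Haagerup and Kraus \cite{HK} is the assertion that $1\in J(G)$.

Let $G$ be a connected Lie group with Levi decomposition $G=RS$. Write $\mathfrak g=\mathfrak r\rtimes(\mathfrak s_1\oplus\dots\oplus\mathfrak s_l)$ with $\mathfrak s_i$ simple, and let $S_i$ be the corresponding analytic subgroups. Building on \cite{LdlS,HdL1,HdL2}, Haagerup, Knudby and de Laat proved that $G$ has the AP if and only if every $S_i$ has real rank at most $1$ \cite[Theorem C]{HKdL}. Knudby shortened the proof and extended the result to almost connected groups \cite{Kn1}.

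The obstruction used in \cite{HKdL} is property \Ts, which means that the invariant mean on $M_0A(G)$ is weak$^*$ continuous. It was established there for higher rank simple Lie groups with finite center, and the authors expected the condition on the center to be superfluous. Variants of the property were studied in \cite{dLZ,DV}. Our first result says that the AP and property \Ts{} are exactly complementary. Let $G_*$ be the closure of the analytic subgroup of $G$ whose Lie algebra is the ideal generated by the $\mathfrak s_i$ of real rank at least $2$.

\begin{thmA}\label{thm:A}
Let $G$ be a connected Lie group. Then $G_*$ has property \Ts{} and $G/G_*$ has the AP. The group $G$ has the AP if and only if $G_*$ is trivial. Moreover, the following are equivalent:
\begin{enumerate}[(i)]
\item the group $G$ has property \Ts,
\item the group $G/G_*$ is compact,
\item the group $G$ has property (T), and no $S_i$ has real rank $1$.
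\end{enumerate}
Every almost connected locally compact group likewise has a closed normal subgroup with property \Ts{} whose quotient has the AP.
\end{thmA}

In particular, the expectation of \cite{HKdL} is correct (for simple groups, compare de la Salle's results on two-step representations \cite{dlS}). The proof combines the results of \cite{HKdL} with the Mautner phenomenon. It is modelled on the structure theory for property (T) in \cite{Wang,Cor}.

When $G$ has the AP, one would like the approximating net to be bounded. This is weak amenability, and the best bound is the Cowling--Haagerup constant $\Lambda(G)$.

\begin{thmA}\label{thm:B}
A connected Lie group $G$ is weakly amenable if and only if each $S_i$ either is compact or has real rank $1$ and commutes with $R$. In that case, $\Lambda(G)=\prod_i\Lambda(S_i)$.
\end{thmA}

This was proved by Cowling, Dorofaeff, Seeger and Wright when $S$ has finite center \cite{CDSW}. Knudby proved it when $G$ is simply connected \cite{Kn2} or semisimple \cite{Kn3}, and he left the general case open. Like Knudby, we rely on a theorem of Ozawa \cite{Oz}. We also use the idea of matching central characters from \cite[Chapter 4]{CCJJV}.

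When $G$ does not have the AP, one would like to know which multipliers can still be approximated. If $G$ is simple of higher rank with finite center, then property \Ts{} and Veech's theorem give $J(G)\subset M_0A(G)\cap C_0(G)$, and the latter space has codimension $1$ (see \cite[Sections 6 and 8]{HKdL}). The natural guess is that equality holds, so that the invariant mean is the only obstruction. We show that this is false in general. There is a whole series of obstructions, indexed by Howe's rank of unitary representations \cite{Howe}, and we find where the series ends.

Let $\omega$ be the Weil representation of the double cover $\Mp(n,\R)$ of $\Sp(n,\R)\subset\SL(2n,\R)$. The representation $\omega^{p,q}=\omega^{\otimes p}\otimes\overline\omega^{\otimes q}$ has rank $\min(p+q,n)$.

\begin{thmA}\label{thm:C}
Let $G=\Mp(n,\R)$.
\begin{enumerate}[(i)]
\item No non-zero coefficient of a unitary representation of rank at most $n-2$ belongs to $J(G)$.
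\item If $p+q\geq n-1$, then all coefficients of $\omega^{p,q}$ belong to $J(G)$.
\end{enumerate}
Hence, a non-zero coefficient of $\omega^{p,q}$ belongs to $J(G)$ if and only if $p+q\geq n-1$.
\end{thmA}

The case $p=q=0$ is the known fact that $\Mp(n,\R)$ has the AP only for $n=1$. Since every irreducible unitary highest or lowest weight representation occurs in some $\omega^{k,0}$ or $\omega^{0,k}$ \cite{EP}, the theorem decides the question for all of these.

\begin{corA}\label{cor:D}
Let $G$ be $\Mp(n,\R)$ with $n\geq3$, or $\Sp(n,\R)$ with $n\geq4$, or $\SL(n,\R)$ with $n\geq5$, or any connected simple Lie group with finite center and real rank at least $36$. Then some positive definite function in $C_0(G)$ does not belong to $J(G)$.
\end{corA}

For part (i) of Theorem \ref{thm:C}, we construct weak$^*$ continuous maps from the multipliers of $\Mp(n,\R)$ to those of $\Mp(n-1,\R)$. They imitate the Fourier--Jacobi coefficients of automorphic forms, and their effect on the rank is as in \cite{Howe}. For part (ii), we use an analytic family of multipliers, as De Canni\`ere and Haagerup \cite{dCH} and Cowling and Haagerup \cite{CH} did in real rank $1$.

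We do not obtain a full description of $J(G)$ in higher rank. We do not know whether $J(G)=M_0A(G)\cap C_0(G)$ for $\SL(3,\R)$ or $\Sp(2,\R)$, nor whether (ii) extends to all irreducible unitary representations of rank at least $n-1$.

Section \ref{sec:prelim} contains preliminaries. Theorems \ref{thm:A} and \ref{thm:B} are proved in Sections \ref{sec:tstar} and \ref{sec:wa}. Section \ref{sec:descent} contains the proofs of Theorem \ref{thm:C}(i) and Corollary \ref{cor:D}, and Section \ref{sec:weil} the proof of Theorem \ref{thm:C}(ii).

\section{Preliminaries}\label{sec:prelim}

\subsection{Multipliers}
A kernel $k$ on a set has Schur norm at most $C$ if $k(x,y)=\langle P(x),Q(y)\rangle$ for Hilbert space valued maps $P,Q$ with $\|P\|_\infty\|Q\|_\infty\leq C$. This condition is preserved by pointwise limits. A continuous function $\phi$ on $G$ lies in $M_0A(G)$ if and only if the kernel $(g,h)\mapsto\phi(h^{-1}g)$ has finite Schur norm. This Schur norm is the norm $\|\phi\|$, and $P$ and $Q$ can be chosen continuous (see \cite{BF,Ha}).

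The predual $M_0A(G)_*$ is a completion of $L^1(G)$ \cite{dCH}. We use two consequences of this.
\begin{enumerate}[(a)]
\item A bounded net that converges uniformly on compact sets converges weak$^*$.
\item A bounded linear map $T\colon M_0A(G)\to M_0A(H)$ is weak$^*$ continuous if, for each $f\in C_c(H)$, the functional $\phi\mapsto\int_H fT\phi$ is given by an element of $L^1(G)$.
\end{enumerate}
The space $A(G)$ is an ideal of $M_0A(G)$, and the compactly supported multipliers form a dense subspace of it. Thus, $J(G)$ is the weak$^*$ closure of the compactly supported multipliers. It is an ideal that is invariant under translations and complex conjugation. The next lemma is a variant of one in \cite[Section 5]{HKdL}.

\begin{lem}\label{lem:restrict}
Let $\rho\colon H\to G$ be a continuous homomorphism and let $u\in C_c(G)$. The formula $T_u\phi(h)=\int_Gu(g)\phi(g\rho(h))\,dg$ defines a weak$^*$ continuous map $M_0A(G)\to M_0A(H)$. If $\rho$ is proper and $\phi\in J(G)$, then $\phi\circ\rho\in J(H)$.
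\end{lem}
\begin{proof}
We have $\|T_u\phi\|\leq\|u\|_1\|\phi\|$. Criterion (b) applies, because the convolution of $u$ with a finite measure is integrable. If $\rho$ is proper, then $T_u$ preserves compactness of supports, so $T_u\phi\in J(H)$ for $\phi\in J(G)$. Let $u$ run through an approximate identity and apply (a).
\end{proof}

\subsection{The AP and property \Ts}
The AP passes to closed subgroups and to extensions \cite{HK}. The following facts are in \cite[Sections 3, 5 and 6]{HKdL}. Multipliers are weakly almost periodic, hence uniformly continuous on both sides. The invariant mean $m_G$ on the weakly almost periodic functions is two-sided invariant. Property \Ts{} implies property (T), and it passes to quotients and to finite products. If $K$ is a compact normal subgroup and $G/K$ has property \Ts, then so does $G$. A group with both the AP and property \Ts{} is compact. The simply connected groups with Lie algebras $\mathfrak{sl}(3,\R)$ and $\mathfrak{sp}(2,\R)$ have property \Ts. Every simple real Lie algebra of real rank at least $2$ contains one of these two algebras (see \cite[Section 7]{HKdL}).

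\subsection{Weak amenability}
The constant $\Lambda(G)$ is the infimum of $\sup_j\|\phi_j\|$ over all nets in $A(G)$ that tend to $1$ uniformly on compact sets, and $G$ is weakly amenable if $\Lambda(G)<\infty$. The constant does not increase on passing to closed subgroups, is multiplicative on direct products, and is unchanged by taking the quotient by a compact normal subgroup \cite{CH}. For a connected simple Lie group of real rank $1$, it is finite and depends only on the Lie algebra. Such a group has finite center unless its Lie algebra is $\mathfrak{su}(n,1)$, in which case the constant is $1$ \cite{CH,Han}.

\subsection{The metaplectic group}\label{sub:mp}
We write $G_n=\Mp(n,\R)$ and refer to \cite[Chapter 4]{Fo}. The Weil representation $\omega=\omega_n$ acts on $L^2(\R^n)$, where $\R^n$ consists of row vectors, and it acts continuously on the Schwartz space. By the Iwasawa decomposition, each element of $G_n$ is a product $u(X)d(a)\kappa$. Here $X\in\Sym_n(\R)$, the matrix $a$ is upper triangular with positive diagonal, $\kappa$ lies in a maximal compact subgroup $K$, and
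\[
\omega(u(X))f(\xi)=e^{\pi i\xi X\xi^T}f(\xi),\qquad \omega(d(a))f(\xi)=(\det a)^{1/2}f(\xi a).
\]
The Gaussian $\gamma(\xi)=2^{n/4}e^{-\pi|\xi|^2}$ is an eigenvector for $K$. For each $k$, the functions $P\gamma$, with $P$ a polynomial of degree at most $k$, form a $K$-invariant space.

The characters of the subgroup $U_n=\{u(X)\}$ are $u(X)\mapsto e^{\pi i\tr XT}$ with $T\in\Sym_n(\R)$. A unitary representation of $G_n$ has rank at most $k$ if the spectral measure of its restriction to $U_n$ is concentrated on the matrices $T$ of rank at most $k$. For $\omega$, the spectrum consists of the matrices $\xi^T\xi$. This gives the rank of $\omega^{p,q}$ stated above.

\subsection{Riesz densities}\label{sub:riesz}
For $\re\alpha$ large, consider the function on $\Sym_d(\R)$ given by
\[
R^d_\alpha(x)=\frac{(\det x)^{\alpha-(d+1)/2}}{\Gamma_d(\alpha)}1_{x>0},\qquad \Gamma_d(\alpha)=c_d\prod_{j=0}^{d-1}\Gamma\Big(\alpha-\frac j2\Big),
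\]
where $c_d>0$ makes $\int e^{-\tr x}R^d_\alpha(x)\,dx=1$. We put $R^0_\alpha=\Gamma_0(\alpha)=1$. By \cite[Theorem VII.2.2]{FK}, there is a constant coefficient differential operator $\det(\partial)$ with
\begin{equation}\label{eq:cayley}
\det(\partial)R^d_{\alpha+1}=R^d_\alpha .
\end{equation}
Under the action $x\mapsto g^Txg$ of $\GL(n,\R)$, the polynomials on $\Sym_n(\R)$ split into irreducible modules $\mathcal P_{\mathbf m}$, indexed by the partitions $\mathbf m$ with at most $n$ parts. For $r\in\mathcal P_{\mathbf m}$ and a complex symmetric matrix $Z$ with $\re Z>0$, we have \cite[Lemma XI.2.3]{FK}
\begin{equation}\label{eq:laplace}
\int e^{-\tr xZ}r(x)R^n_\alpha(x)\,dx=(\alpha)_{\mathbf m}\,r(Z^{-1})(\det Z)^{-\alpha},
\end{equation}
where $(\alpha)_{\mathbf m}=\prod_j\prod_{i=0}^{m_j-1}\big(\alpha-\frac{j-1}2+i\big)$.

\section{Connected Lie groups with property \Ts}\label{sec:tstar}

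In this section, we prove Theorem \ref{thm:A}. Let $G$ be a Lie group with finitely many components, and let $\mathfrak n$ be the ideal of $\mathfrak g$ generated by the higher rank factors $\mathfrak s_i$. It does not depend on the Levi decomposition, because Levi subalgebras are conjugate. Hence, the closure $G_*$ of its analytic subgroup is normal in $G$.

\begin{prp}\label{prp:cocompact}
Let $L$ be a closed subgroup of $G$ containing $G_*$ such that $L/G_*$ is compact. Then $L$ has property \Ts.
\end{prp}
\begin{proof}
In each higher rank factor $\mathfrak s_i$, choose a subalgebra $\mathfrak h_i$ isomorphic to $\mathfrak{sl}(3,\R)$ or $\mathfrak{sp}(2,\R)$. The simply connected group $H$ with Lie algebra $\bigoplus\mathfrak h_i$ has property \Ts. Let $\rho\colon H\to L$ be the natural homomorphism, and write $R_g$ for right translation.

We first claim that a right $\rho(H)$-invariant $f\in M_0A(L)$ is right $G_*$-invariant. The group $\Sigma=\{g\in L\mid R_gf=f\}$ is closed. If $a\in\Sigma$ and $a^jxa^{-j}\to e$, then
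\[
\|R_xf-f\|_\infty=\|R_{a^jxa^{-j}}f-f\|_\infty\to0
\]
by uniform continuity, so $x\in\Sigma$. Let $X_i$ be the semisimple element of an $\mathfrak{sl}_2$-triple in $\mathfrak h_i$. The operator $\operatorname{ad}X_i$ is diagonalizable over $\R$ on $\mathfrak g$, and its eigenspaces for non-zero eigenvalues lie in $\mathfrak n$. Taking $a=\exp(\pm X_i)$, we see that they lie in the Lie algebra of $\Sigma$. The subalgebra that they generate is normalized by every eigenspace, so it is an ideal of $\mathfrak g$. It contains $X_i$, and therefore $\mathfrak s_i$. Thus, the Lie algebra of $\Sigma$ contains $\mathfrak n$, which proves the claim.

Choose $u\geq0$ in $C_c(L)$ such that the image of $u(g)\,dg$ in $L/G_*$ is the normalized Haar measure. By Lemma \ref{lem:restrict}, the mean $\mu=m_H\circ T_u$ on $M_0A(L)$ is weak$^*$ continuous. It is right $\rho(H)$-invariant, since $T_uR_{\rho(h)}=R_hT_u$. We show that $\mu=m_L$.

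Let $\phi\in M_0A(L)$. The uniformly closed convex hull of $\{R_{\rho(h)}\phi\mid h\in H\}$ is weakly compact in $C_b(L)$ and is contained in $M_0A(L)$. By the Ryll-Nardzewski theorem, it contains a right $\rho(H)$-invariant function $f$. Means are continuous for the uniform norm, so $\mu(\phi)=\mu(f)$ and $m_L(\phi)=m_L(f)$. By the claim, $f$ is a continuous function on the compact group $L/G_*$. Hence, both $\mu(f)$ and $m_L(f)$ are equal to its Haar integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The group $G_*$ has property \Ts{} by Proposition \ref{prp:cocompact}. The simple factors in a Levi decomposition of $G/G_*$ have real rank at most $1$, so $G/G_*$ has the AP by \cite[Theorem C]{HKdL}. If $G_*$ is non-trivial, then its Lie algebra contains a non-compact simple algebra, so $G_*$ is not compact. In that case neither $G_*$ nor $G$ has the AP.

Proposition \ref{prp:cocompact} shows that (ii) implies (i). Assume (i). Then $G$ has property (T), and every quotient of $G$ with the AP is compact. The adjoint group of each $S_i$ is a quotient of $G$, so no $S_i$ has real rank $1$. This is (iii). If (iii) holds, then $G/G_*$ has a compact Levi factor, so it is amenable. It also has property (T), so it is compact.

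Finally, an almost connected group $G$ has a compact normal subgroup $C$ such that $G/C$ is a Lie group with finitely many components. The preimage of $(G/C)_*$ in $G$ has property \Ts. The quotient by this preimage has a subgroup of finite index with the AP, so it has the AP.
\end{proof}

\section{Weak amenability for connected Lie groups}\label{sec:wa}

In this section, we prove Theorem \ref{thm:B}. Ozawa's theorem \cite[Theorem A]{Oz} states that if $N$ is an amenable closed normal subgroup of a weakly amenable locally compact group $G$, then $L^\infty(N)$ has a state that is invariant under translation by $N$ and conjugation by $G$.

\begin{proof}[Proof of necessity]
Let $G$ be weakly amenable. It has the AP, so all $S_i$ have real rank at most $1$. Suppose that some $S_i$ is non-compact and $[\mathfrak s_i,\mathfrak r]\neq0$. Let $N$ be the nilradical of $G$, with Lie algebra $\mathfrak u$. Since $[\mathfrak s_i,\mathfrak r]\subset\mathfrak u$, complete reducibility shows that $S_i$ acts non-trivially on $\mathfrak u$, and hence on $\mathfrak u/[\mathfrak u,\mathfrak u]$.

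The map $\exp\colon\mathfrak u\to N$ is the universal covering of $N$. Its kernel $D$ is discrete and invariant under the connected group $S_i$, so $S_i$ fixes $D$ pointwise. Consequently, $S_i$ acts non-trivially on $\mathfrak u/([\mathfrak u,\mathfrak u]+\operatorname{span}D)$, and this vector group is a quotient of $N$. We obtain an $S_i$-equivariant homomorphism from $N$ onto a non-trivial irreducible real $S_i$-module $V$.

The kernel of $N\to V$ is a null set, so continuous functions on the projective space $\mathbb P(V)$ pull back to elements of $L^\infty(N)$. Ozawa's state therefore gives an $S_i$-invariant probability measure on $\mathbb P(V)$. This contradicts Furstenberg's lemma \cite[Corollary 3.2.2]{Zi}, by which a connected non-compact simple Lie group acting irreducibly on $V$ preserves no such measure.
\end{proof}

\begin{proof}[Proof of sufficiency and of the formula]
Let $\widetilde S$ be the product of the universal covers of the non-compact $S_i$, let $Z$ be its center, and let $\iota\colon\widetilde S\to G$ be the natural map. Let $S_c$ be the product of the compact $S_i$. By hypothesis, the centralizer of $\iota(\widetilde S)$ in $G$ is $M=\iota(Z)RS_c$. It is a closed normal amenable subgroup, and
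\[
G\cong(\widetilde S\times M)/\{(z,\iota(z)^{-1})\mid z\in Z\},\qquad G/M\cong\widetilde S/Z.
\]
In particular, $\Lambda(G/M)=\prod_i\Lambda(S_i)$.

There is a measurable family $(u_\chi)_{\chi\in\widehat Z}$ of normalized positive definite functions on $\widetilde S$ such that $u_\chi(zs)=\chi(z)u_\chi(s)$, and such that $u_\chi\to1$ uniformly on compact sets as $\chi\to1$. It suffices to construct it for each simple factor. If the center is finite, take $u_1=1$ and choose the other $u_\chi$ arbitrarily. Otherwise, the factor is the universal cover of $\SU(n,1)$. Let $a(g)$ be the lower right matrix entry. In terms of the action on the unit ball of $\mathbb C^n$,
\[
a(h^{-1}g)=a(g)\overline{a(h)}\,(1-\langle g\cdot0,h\cdot0\rangle).
\]
For $\nu\geq0$, the Taylor coefficients of $(1-t)^{-\nu}$ are non-negative, so $a^{-\nu}$ is positive definite on the universal cover. Its central character takes the value $e^{-2\pi i\nu/(n+1)}$ on a generator of the center. These functions, for $0\leq\nu\leq(n+1)/2$, and their conjugates provide the required family.

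Let $v\in A(M)$ be positive definite with $v(e)=1$. Disintegrating its cyclic representation over the central subgroup $\iota(Z)$, we write $v=\int_{\widehat Z}v_\chi\,d\mu(\chi)$. Here $\mu$ is a probability measure and the $v_\chi$ are normalized positive definite functions with $v_\chi(\iota(z)x)=\chi(z)v_\chi(x)$. Then
\[
\psi(\iota(s)x)=\int_{\widehat Z}u_\chi(s)v_\chi(x)\,d\mu(\chi),\qquad s\in\widetilde S,\ x\in M,
\]
is a well-defined continuous positive definite function on $G$ that extends $v$. Let $\pi$ be its cyclic representation, with cyclic vector $\zeta$. Since $M$ commutes with $\iota(\widetilde S)$, each vector $\pi(\iota(s))\zeta$ generates under $M$ a copy of the cyclic representation of $v$. Hence, $\pi|_M$ is contained in a multiple of the regular representation of $M$. For $w\in A(G/M)$, the product $\psi w$ is a coefficient of $\pi\otimes\operatorname{Ind}_M^G1\cong\operatorname{Ind}_M^G(\pi|_M)$. Therefore $\psi w\in A(G)$, and clearly $\|\psi w\|\leq\|w\|$.

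Since $M$ is amenable, we may let $v\to1$ uniformly on compact sets. The Fourier coefficients $v(\iota(z))$ of $\mu$ then tend to $1$, so $\mu$ tends weakly to the point mass at $1$. It follows that $\psi\to1$ uniformly on compact subsets of $\widetilde S$ and of $M$, and hence of $G$. This proves that $\Lambda(G)\leq\Lambda(G/M)$.

For the reverse inequality, consider the analytic subgroup generated by the $S_i$ with $\Lambda(S_i)>1$. It has finite center, so it maps properly into $G/M$ and is closed in $G$. Its constant is $\prod_i\Lambda(S_i)$.
\end{proof}

\section{Descent of multipliers and representations of low rank}\label{sec:descent}

Let $n=m+1\geq2$. We regard $G_m$ as the subgroup of $G_n$ that acts in the last $m$ variables. It normalizes the Heisenberg group $N\subset G_n$ of dimension $2m+1$ generated by the elements
\[
u\begin{pmatrix}z&y\\y^T&0\end{pmatrix}\quad\text{and}\quad d\begin{pmatrix}1&x\\0&I\end{pmatrix},\qquad x,y\in\R^m,\ z\in\R.
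\]
The closed subgroup $G_m\ltimes N$ does not move the first variable in $L^2(\R^n)$. Fixing this variable to be $\tau>0$ gives a representation $\omega^\tau$ of $G_m\ltimes N$ on $L^2(\R^m)$. Its restriction to $G_m$ is $\omega_m$. The two elements above act by multiplication by $e^{\pi i(\tau^2z+2\tau\xi y^T)}$ and by translation by $\tau x$. Thus, $\omega^\tau|_N$ is the Schr\"odinger representation with central character $e^{\pi i\tau^2z}$.

For $\psi\in C_c^\infty(0,\infty)$ and Schwartz functions $f,f'$ on $\R^m$, define
\[
b[\psi,f,f'](w)=\int_0^\infty\psi(\tau)\overline{\langle\omega^\tau(w)f,f'\rangle}\,\tau^{2m+1}\,d\tau,\qquad w\in N.
\]
This is a Schwartz function on $N$ that depends continuously on $f$ and $f'$. We use the Haar measure $dx\,dy\,dz$. By the orthogonality relations for the Heisenberg group \cite[Chapter 1]{Fo},
\begin{equation}\label{eq:rankone}
\omega^\tau(b[\psi,f,f'])=\psi(\tau)\langle\,\cdot\,,f\rangle f',
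\end{equation}
and all other irreducible representations of $N$ annihilate $b[\psi,f,f']$. In particular, convolution by this function has norm $\|\psi\|_\infty\|f\|_2\|f'\|_2$ on $L^2(N)$.

Let $H$ be a closed subgroup of $G_m$. Fix a real $\psi$ and a Schwartz function $f$ with $\|f\|_2=1$. For $\phi\in M_0A(H\ltimes N)$, put
\[
\phi^\flat(h)=\int_N\phi(wh)\,b[\psi^2,\omega_m(h)f,f](w)\,dw,\qquad h\in H.
\]

\begin{prp}\label{prp:descent}
The map $\phi\mapsto\phi^\flat$ is a bounded weak$^*$ continuous map from $M_0A(H\ltimes N)$ to $M_0A(H)$. It sends $J(H\ltimes N)$ into $J(H)$.
\end{prp}
\begin{proof}
The function $\phi^\flat$ is continuous. Put $b_h=b[\psi,\omega_m(h)f,f]$. By \eqref{eq:rankone},
\[
b_{h_1}^**b_{h_2}=b[\psi^2,\omega_m(h_2)f,\omega_m(h_1)f].
\]
Conjugation by $H$ preserves the Haar measure of $N$. Substituting $h_1^{-1}wh_1$ for $w$ in the definition of $\phi^\flat(h_1^{-1}h_2)$, we get
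\begin{equation}\label{eq:flat}
\phi^\flat(h_1^{-1}h_2)=\int_N\int_N\overline{b_{h_1}(w_1)}\,b_{h_2}(w_2)\,\phi(h_1^{-1}w_1^{-1}w_2h_2)\,dw_1\,dw_2 .
\end{equation}
Write $\phi(g_1^{-1}g_2)=\langle P(g_2),Q(g_1)\rangle$, where $P$ and $Q$ are bounded continuous maps into a Hilbert space $\mathcal H$. For a unit vector $\zeta\in L^2(N)$, define $P_\zeta(h)\in L^2(N;\mathcal H)$ by
\[
P_\zeta(h)(w)=\int_Nb_h(w')\,\zeta(ww')P(ww'h)\,dw',
\]
and define $Q_\zeta(h)$ in the same way. The vector $P_\zeta(h)$ is the image of $w\mapsto\zeta(w)P(wh)$ under a convolution operator of norm $\|\psi\|_\infty$. Hence, $\|P_\zeta\|_\infty\leq\|\psi\|_\infty\|P\|_\infty$, and similarly for $Q_\zeta$.

The inner product $\langle P_\zeta(h_2),Q_\zeta(h_1)\rangle$ is the integral \eqref{eq:flat} with the additional factor $\langle R_{w_2}\zeta,R_{w_1}\zeta\rangle$. Since $N$ is amenable, we can choose a sequence of vectors $\zeta$ along which this factor tends to $1$ pointwise. Thus, $\|\phi^\flat\|\leq\|\psi\|_\infty^2\|\phi\|$.

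Weak$^*$ continuity follows from criterion (b). If $\phi$ has compact support, then so does $\phi^\flat$, which gives the last assertion.
\end{proof}

We now compute the descent of a coefficient $\phi=\langle\pi(\cdot)\xi,\eta\rangle$, where $\pi$ is a unitary representation of $H\ltimes N$ on a separable Hilbert space. Let $E_+$, $E_0$ and $E_-$ be the projections onto the subspaces where the center of $N$ has positive, zero and negative spectrum. By the Stone--von Neumann theorem, the restriction of $\pi$ to the range of $E_+$ has the form
\begin{equation}\label{eq:svn}
\int^\oplus_{(0,\infty)}\omega^\tau\otimes\sigma_\tau\,d\mu(\tau),
\end{equation}
where the $\sigma_\tau$ are unitary representations of $H$, extended trivially to $N$. Let $\xi_\tau^f$ and $\eta_\tau^f$ be the vectors obtained from the components $\xi_\tau$ and $\eta_\tau$ by pairing the first tensor factor with $f$. By \eqref{eq:rankone},
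\begin{equation}\label{eq:coefficient}
\phi^\flat(h)=\int\psi(\tau)^2\langle\sigma_\tau(h)\xi_\tau^f,\eta_\tau^f\rangle\,d\mu(\tau).
\end{equation}
So $\phi^\flat$ is a coefficient of $\sigma=\int^\oplus\sigma_\tau\,d\mu(\tau)$. Summing over the Hermite basis for $f$ and letting $\psi$ increase to $1$, we see that if $\langle E_+\xi,\eta\rangle\neq0$, then $\phi^\flat(e)\neq0$ for some choice of $\psi$ and $f$.

\begin{proof}[Proof of Theorem \ref{thm:C}(i)]
We use induction on $n\geq2$. Suppose that $\pi$ has rank at most $n-2$ and that $\phi=\langle\pi(\cdot)\xi,\eta\rangle$ is a non-zero element of $J(G_n)$. We may assume that $\pi$ acts on a separable space. The group $G_n$ does not have the AP \cite{HdL1}, so $\phi$ is not constant.

By the Howe--Moore theorem, the range of $E_0$ consists of $G_n$-invariant vectors. As $\phi$ is not constant, $\langle E_\pm\pi(g)\xi,\pi(g')\eta\rangle\neq0$ for some $g,g'\in G_n$ and some choice of sign. Translating $\phi$, and replacing $\pi$ by $\overline\pi$ if necessary, we may assume that $\langle E_+\xi,\eta\rangle\neq0$. Restrict $\phi$ to $G_m\ltimes N$. By Lemma \ref{lem:restrict}, Proposition \ref{prp:descent} and \eqref{eq:coefficient}, the ideal $J(G_m)$ contains a non-zero coefficient of $\sigma$.

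The group $U_n$ is contained in $G_m\ltimes N$. Its spectral measure in $\omega^\tau\otimes\sigma_\tau$ is the image of the product of the spectral measure of the variable $\xi'\in\R^m$ and the spectral measure of $\sigma_\tau|_{U_m}$ under the map
\[
(\xi',T')\mapsto(\tau,\xi')^T(\tau,\xi')+\diag(0,T').
\]
Since $\tau\neq0$, this matrix has rank $1+\operatorname{rank}T'$. For $n=2$, this contradicts the assumption that $\pi$ has rank $0$. For $n>2$, it shows that $\sigma$ has rank at most $m-2$, which contradicts the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
For $\Mp(n,\R)$, take the function $\langle\omega(\cdot)\gamma,\gamma\rangle$. For $\Sp(n,\R)$, take the square of its modulus, which is a coefficient of $\omega^{1,1}$. Both vanish at infinity by the Howe--Moore theorem. They are not in $J(G)$ by Theorem \ref{thm:C}(i) and Lemma \ref{lem:restrict}.

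For a Euclidean space $V$, let $\theta_V(g)=\det((I+gg^T)/2)^{-1/2}$. This is the Gaussian coefficient of the natural representation of $\SL(V)$ on $L^2(V)$. It is positive definite and vanishes at infinity.

Let $G=\SL(m+2,\R)$ with $m\geq3$, and let $V=\R^{m+2}$. The group $H=\SL(m,\R)$ embeds in $G_m$, where it acts by $f\mapsto f(\,\cdot\,h)$. The group $H\ltimes N$ is isomorphic to the subgroup of $G$ formed by the matrices
\[
\begin{pmatrix}1&x&z\\0&h&y^T\\0&0&1\end{pmatrix}.
\]
After a Fourier transform in the last variable, its representation on $L^2(V)$ is the direct integral over $(t,t')\in\R^2$ of the representations on $L^2(\R^m)$ that send $f(\xi)$ to $e^{2\pi it'(tz+\xi y^T)}f(tx+\xi h)$. For $tt'\neq0$, these are irreducible on $N$. Since $H$ has no non-trivial characters, it acts trivially in each $\sigma_\tau$ of \eqref{eq:svn}. Also, $E_+$ does not annihilate the Gaussian. So some descent of $\theta_V$ is a non-zero constant on $H$. Since $H$ does not have the AP \cite{LdlS}, we conclude that $\theta_V\notin J(G)$.

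Finally, let $G$ have finite center and real rank at least $36$. Then $\mathfrak g$ is classical. Let $V$ be its standard module over $\R$, $\mathbb C$ or $\mathbb H$, regarded as a real vector space with an inner product invariant under a maximal compact subgroup. The function $\theta_V$ is invariant under the center of the classical group. It therefore descends to the adjoint group and lifts to a positive definite function in $C_0(G)$.

The algebra $\mathfrak g$ contains subalgebras $\mathfrak{sp}(18,\R)\subset\mathfrak{sl}(36,\R)$ such that, as an $\mathfrak{sp}(18,\R)$-module, $V$ is the sum of a trivial module and at most eight copies of $\R^{36}$. The universal cover of $\SL(36,\R)$ is a double cover, so the inclusion integrates to a proper homomorphism $G_{18}\to G$. The Wigner transform identifies $L^2(\R^{36})$ with $\omega^{1,1}$. Hence, the pull-back of $\theta_V$ to $G_{18}$ is a coefficient of a representation of rank at most $16$, and Theorem \ref{thm:C}(i) and Lemma \ref{lem:restrict} apply.
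\end{proof}

\section{Approximation of coefficients of the Weil representation}\label{sec:weil}

In this section, we prove Theorem \ref{thm:C}(ii). Since $J(G_n)$ is an ideal, we may assume that $p+q=n-1$. We realize $\omega^{\otimes p}$ on $L^2(M_{p\times n}(\R))$, and we call a coefficient \emph{elementary} if both of its vectors are polynomials times the Gaussian. By density, it suffices to treat $\phi=\phi_1\overline{\phi_2}$, where $\phi_1$ and $\phi_2$ are elementary coefficients of $\omega^{\otimes p}$ and $\omega^{\otimes q}$.

Let $\theta=|\langle\omega(\cdot)\gamma,\gamma\rangle|^2$. This function is positive definite and $K$-bi-invariant, and its value at $d(\diag(e^{t_1},\dots,e^{t_n}))$ is $\prod_j(\cosh t_j)^{-1}$. For $z\in\mathbb C$, put
\[
F_z=\phi\,\theta^z,\qquad\alpha=\frac{p+z}2,\qquad\beta=\frac{q+z}2 .
\]
The main step is the following estimate.

\begin{prp}\label{prp:family}
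We have $F_z\in M_0A(G_n)$ for $\re z>0$. On each bounded subset of this half-plane, $\|F_z\|\leq C|z|/\re z$ for some constant $C$.
\end{prp}

We will express $F_z$ through the density
\[
D_z(y)=R^n_\alpha(I+y)\,R^n_\beta(I-y),\qquad y\in\Sym_n(\R),
\]
which is defined for $\re z$ large. In general, it continues to small $z$ only as a distribution. The next lemma says that its singularities can be removed by differentiating along the orbits of $\GL(n,\R)$ alone. For $\eta\in M_n(\R)$, let $\mathcal X_\eta$ be the vector field on $\Sym_n(\R)$ given by
\[
\mathcal X_\eta f(y)=\frac d{dt}f(e^{t\eta^T}ye^{t\eta})\Big|_{t=0}.
\]
An \emph{orbital derivative} is a finite, possibly empty, product of such vector fields.

\begin{lem}\label{lem:orbital}
Let $r$ be a polynomial on $\Sym_n(\R)$. There are finitely many orbital derivatives $\mathcal D_i$ and holomorphic maps $z\mapsto\mu_{i,z}\in L^1(\Sym_n(\R))$ on $\{\re z>-1\}$, with supports in a fixed compact set and with $\mu_{i,0}=0$, such that
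\[
\int f\,rD_z\,dy=\sum_i\int(\mathcal D_if)\,\mu_{i,z}\,dy
\]
for all smooth $f$ when $\re z$ is large.
\end{lem}
\begin{proof}
The support of $D_z$ is contained in the compact set $\{-I\leq y\leq I\}$. By a partition of unity, we may replace $r$ by a smooth function supported in a small neighbourhood of a point $y_0$ of this set.

Let $V_\pm$ be the $(\pm1)$-eigenspaces of $y_0$, and let $j_\pm=\dim V_\pm$. Near $y_0$, the compression of $I\mp y$ to $V_\pm^\perp$ is positive definite. Let $e_\pm(y)>0$ be its determinant, and let $S_\pm(y)\in\Sym(V_\pm)$ be its Schur complement in $I\mp y$. Then $\det(I\mp y)=e_\pm\det S_\pm$, and $I\mp y>0$ if and only if $S_\pm>0$. Up to a constant, $\Gamma_n(\alpha)$ equals $\Gamma_{n-j}(\alpha)\Gamma_j(\alpha-\frac{n-j}2)$. Hence, near $y_0$,
\begin{equation}\label{eq:local}
D_z=c\,\frac{e_-^{\alpha-(n+1)/2}\,e_+^{\beta-(n+1)/2}}{\Gamma_{n-j_-}(\alpha)\,\Gamma_{n-j_+}(\beta)}\,R^{j_-}_{\alpha'}(S_-)\,R^{j_+}_{\beta'}(S_+),
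\end{equation}
where $\alpha'=\alpha-\frac{n-j_-}2$ and $\beta'=\beta-\frac{n-j_+}2$.

The differential of $S_\pm$ at $y_0$ is $\mp$ the compression to $V_\pm$. Let $\eta=\eta_+\oplus\eta_-\oplus0$ with $\eta_\pm\in\Sym(V_\pm)$. Then $\mathcal X_\eta$ has the value $2\eta_+\oplus(-2\eta_-)\oplus0$ at $y_0$. So the differential of $(S_+,S_-)$ maps the span of the $\mathcal X_\eta$ onto $\Sym(V_+)\oplus\Sym(V_-)$ at $y_0$, and therefore near $y_0$. It follows that every constant vector field on $\Sym(V_+)\oplus\Sym(V_-)$ lifts, near $y_0$, to a combination of the $\mathcal X_\eta$ with smooth coefficients. Applying \eqref{eq:cayley} $n+1$ times in each variable, we obtain
\[
R^{j_-}_{\alpha'}(S_-)R^{j_+}_{\beta'}(S_+)=\mathcal Q\big[R^{j_-}_{\alpha'+n+1}(S_-)R^{j_+}_{\beta'+n+1}(S_+)\big],
\]
where $\mathcal Q$ is a polynomial in the lifted fields that does not depend on $z$. The function in brackets is continuous in $y$ and holomorphic in $z$ for $\re z>-1$, because the exponents of the determinants have positive real part there.

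The transpose of a vector field $\mathcal Y$ is $-\mathcal Y-\operatorname{div}\mathcal Y$. Thus, the transpose of $\mathcal Q$ is a combination of orbital derivatives with smooth coefficients. Integration by parts and the Leibniz rule now give the formula of the lemma. Each $\mu_{i,z}$ is the product of a holomorphic $L^1$-valued function and the entire function $1/(\Gamma_{n-j_-}(\alpha)\Gamma_{n-j_+}(\beta))$.

It remains to see that this entire function vanishes at $z=0$. Since $j_++j_-\leq n$, we have $(n-j_-)+(n-j_+)\geq n>p+q$. Hence, $n-j_->p$ or $n-j_+>q$. But $1/\Gamma_d(k/2)=0$ for integers $d>k\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:family}]
The $K$-translates of a polynomial times the Gaussian form a bounded subset of a finite-dimensional space of such functions, and $\theta$ is $K$-bi-invariant. By the Iwasawa decomposition, it therefore suffices to bound, for all elementary $\phi_1$ and $\phi_2$, the Schur norm of the kernel $F_z(s'^{-1}s)$, where
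\[
s=u(X)d(a),\qquad s'=u(X')d(a').
\]
In what follows, $c(z)$ denotes various holomorphic functions on $\{\re z>-1\}$.

\emph{Step 1: a Laplace integral.} Put $Z=\pi\big(aa^T+a'a'^T-i(X-X')\big)$. The formulas in Section \ref{sub:mp} give $\theta(s'^{-1}s)=(2\pi)^n\det(aa')\,|\det Z|^{-1}$ and
\[
\phi_1(s'^{-1}s)=\det(aa')^{p/2}\int_{M_{p\times n}(\R)}P(\xi a)P'(\xi a')\,e^{-\tr\xi Z\xi^T}\,d\xi
\]
for some polynomials $P$ and $P'$. Average the integrand over $\xi\mapsto k\xi$ with $k\in\mathrm O(p)$. By the first fundamental theorem of invariant theory, this replaces $P(\xi a)P'(\xi a')$ by $A(\xi^T\xi,a,a')$, where $A(x,a,a')$ is a polynomial in the entries of $a^Txa$, $a^Txa'$ and $a'^Txa'$. In particular,
\begin{equation}\label{eq:covariance}
A(g^Txg,a,a')=A(x,ga,ga'),\qquad g\in\GL(n,\R).
\end{equation}

Write $A=\sum A_{\mathbf m}$ with $A_{\mathbf m}(\cdot,a,a')\in\mathcal P_{\mathbf m}$. Formula \eqref{eq:laplace} computes $r(-\partial_Z)(\det Z)^{-\alpha}$ for $r\in\mathcal P_{\mathbf m}$, and by analytic continuation the result holds for all $\alpha$. Apply it with exponent $p/2$ to the identity $\int e^{-\tr\xi Z\xi^T}d\xi=\pi^{pn/2}(\det Z)^{-p/2}$. This gives
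\[
\phi_1(s'^{-1}s)=\pi^{pn/2}\det(aa')^{p/2}(\det Z)^{-p/2}\sum_{\mathbf m}(p/2)_{\mathbf m}A_{\mathbf m}(Z^{-1},a,a').
\]
If $\mathbf m$ has more than $p$ parts, then $(p/2)_{\mathbf m}=0$. If it has at most $p$ parts, then $(\alpha)_{\mathbf m}\neq0$ for $\re z>-1$. Hence, the polynomial
\[
A_z=\sum_{\mathbf m\text{ with at most }p\text{ parts}}\frac{(p/2)_{\mathbf m}}{(\alpha)_{\mathbf m}}A_{\mathbf m}
\]
is holomorphic in $z$ on this half-plane. It satisfies \eqref{eq:covariance}, because the spaces $\mathcal P_{\mathbf m}$ are $\GL(n,\R)$-invariant. Define $B_z$ in the same way from $\overline{\phi_2}$, with $q$, $\beta$ and $\overline Z$ in place of $p$, $\alpha$ and $Z$. By \eqref{eq:laplace}, for $\re z$ large,
\begin{multline*}
F_z(s'^{-1}s)=c(z)\det(aa')^{\alpha+\beta}\iint A_z(x_1,a,a')B_z(x_2,a,a')\\
\times e^{-\tr(x_1Z+x_2\overline Z)}R^n_\alpha(x_1)R^n_\beta(x_2)\,dx_1\,dx_2 .
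\end{multline*}

\emph{Step 2: a change of variables.} Substitute $x_1=g^T(I+y)g$ and $x_2=g^T(I-y)g$, where $g\in\GL(n,\R)$ and $-I<y<I$. This map sends $|\det g|^{2n+2}\,dg\,dy$, with $dg$ a Haar measure, to a constant multiple of $dx_1\,dx_2$ on the pairs of positive definite matrices. Put
\[
v_z(g)=|\det g|^{\alpha+\beta}e^{-2\pi\tr gg^T},\qquad E_X(y,g)=e^{2\pi i\tr(g^TygX)}.
\]
By \eqref{eq:covariance}, the product of $A_z$ and $B_z$ becomes a polynomial in $y$, $ga$ and $ga'$. Expanding it, we find that $F_z(s'^{-1}s)$ is a finite sum of terms
\[
c(z)\int(P_1v_z)(ga)\,(P_2v_z)(ga')\Big(\int E_{X-X'}(y,g)\,r(y)D_z(y)\,dy\Big)dg ,
\]
where $P_1$, $P_2$ and $r$ are polynomials.

\emph{Step 3: integration by parts.} Apply Lemma \ref{lem:orbital} to the inner integral. Let $\partial_\eta$ be the vector field on $\GL(n,\R)$ given by $\partial_\eta f(g)=\frac d{dt}f(e^{t\eta}g)|_{t=0}$. Then $\mathcal X_\eta E_X=\partial_\eta E_X$, and $\mathcal X_\eta$ commutes with $\partial_{\eta'}$, since they act in different variables. So each orbital derivative of $E_{X-X'}$ can be replaced by a product of fields $\partial_\eta$, and we can integrate by parts in $g$.

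The field $\partial_\eta$ is antisymmetric with respect to $dg$ and commutes with right translations. It maps $Pv_z$ to $\widetilde Pv_z$, where $\widetilde P$ is a polynomial in $g$ and $z$. Consequently, $F_z(s'^{-1}s)$ is a finite sum of terms
\begin{equation}\label{eq:final}
c(z)\iint\big[(P_1v_z)(ga)E_X(y,g)\big]\big[(P_2v_z)(ga')E_{-X'}(y,g)\big]\,\mu_z(y)\,dg\,dy ,
\end{equation}
with new polynomials $P_1$ and $P_2$, and with $\mu_z$ one of the functions in Lemma \ref{lem:orbital}.

\emph{Step 4: the estimate.} Recall that $\alpha+\beta=\frac{n-1}2+z$, and that $dg$ is $|\det g|^{-n}$ times Lebesgue measure $d\lambda$. With $t=\re z>0$, every polynomial $P$ satisfies
\[
\|Pv_z\|_2^2\leq C\int_{M_n(\R)}|\det g|^{2t-1}e^{-\tr gg^T}\,d\lambda(g)=C'\,\Gamma_n\Big(\frac{n-1}2+t\Big).
\]
The right hand side has a simple pole at $t=0$. In particular, \eqref{eq:final} is holomorphic on $\{\re z>0\}$. Since $F_z(s'^{-1}s)$ is entire in $z$, its expression as a sum of such terms is valid on this whole half-plane.

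In \eqref{eq:final}, the first bracket depends only on $s$ and the second only on $s'$. The factors $E_X$ and $E_{-X'}$ have modulus $1$, and $dg$ is right invariant. So the Schur norm of \eqref{eq:final} is at most
\[
|c(z)|\,\|\mu_z\|_1\,\|P_1v_z\|_2\,\|P_2v_z\|_2 .
\]
On bounded subsets of the half-plane, we have $\|\mu_z\|_1=O(|z|)$ because $\mu_0=0$, and $\|P_1v_z\|_2\|P_2v_z\|_2=O(1/\re z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(ii)]
For a large integer $k$, the positive definite function $\theta^k$ is square integrable, so it belongs to $A(G_n)$. Hence, $F_z=F_{z-k}\theta^k\in A(G_n)$ for $\re z>k$.

Let $\ell\in M_0A(G_n)_*$ annihilate $A(G_n)$. Since $\ell$ is a norm limit of functions in $C_c(G_n)$, Proposition \ref{prp:family} shows that $z\mapsto\langle\ell,F_z\rangle$ is a locally uniform limit of holomorphic functions on $\{\re z>0\}$. It vanishes for $\re z>k$, so it vanishes identically. By the Hahn--Banach theorem, $F_z\in J(G_n)$ for $\re z>0$.

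As $z$ decreases to $0$ along the real axis, the functions $F_z$ are bounded in $M_0A(G_n)$ by Proposition \ref{prp:family}, and they converge to $\phi$ uniformly on compact sets. Therefore, $\phi\in J(G_n)$.
\end{proof}

\end{document}
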